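\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A Short Proof of the Risk Bounds for Maximum Likelihood Estimation of Entropy and Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorems of Jiao, Venkat, Han, and Weissman on the worst case squared error risk of the Maximum Likelihood Estimator (MLE) of the Shannon entropy $H(P)$ and the power sums $F_\alpha(P)$. The proof follows one random variable, the empirical frequency $W$ of the symbol observed first. Through Jensen's inequality, the conditional mean of $W$ controls the bias, and the mean of $1/W$ controls the variance. The lower bounds come from the probability that the first symbol is seen again, and from one two-point comparison.

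We use no approximation theory, tail bounds, negative association, or imported minimax bounds, and our constants are at least as good as the original ones. There is one necessary exception: an explicit lower bound in the original paper is false as printed for $\alpha$ near $1$. We prove a corrected form, which leaves all rates unchanged.
\end{abstract}

\section{Introduction}

Two basic measures of the spread of a distribution $P=(p_1,\dots,p_S)$ are the Shannon entropy and the power sum,
\begin{equation}
H(P)=\sum_{i=1}^S -p_i\ln p_i,\qquad F_\alpha(P)=\sum_{i=1}^S p_i^\alpha,\quad \alpha>0.
\end{equation}
Given $n$ independent samples, the MLE evaluates them at the empirical distribution $P_n$. Jiao, Venkat, Han, and Weissman~\cite[Theorems 1--3]{JVHW17} bounded its worst case risk from above and below. Their bounds show that the MLE is consistent for $H(P)$ exactly when $n\gg S$, and for $F_\alpha(P)$ with $0<\alpha<1$ exactly when $n\gg S^{1/\alpha}$. For $\alpha>1$ it converges at a rate free of $S$.

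The proof in~\cite{JVHW17} draws on several theories. Following Paninski~\cite{Paninski}, it identifies the bias with the error of a Bernstein polynomial. That error is bounded above through ordinary and Ditzian--Totik moduli of smoothness, and below through inequalities of Braess and Sauer~\cite{BS}. The variance for $\alpha<1$ needs negative association, Chernoff bounds, and Taylor remainders, with small and large probabilities treated apart. The remaining lower bounds use the van Trees inequality and minimax theorems from~\cite{JVHW15,WY}.

Parts of the result have other proofs. Wu and Yang~\cite[Appendix D]{WY} obtain the entropy rate, up to unspecified constants, from Paninski's bias bound, Steele's inequality, Pinsker's inequality, and an estimate of the binomial mean deviation. Acharya \emph{et al.}~\cite{AOST} analyze the empirical power sum under Poisson sampling, with an elementary bias bound for $\alpha<1$. Fukuchi and Sakuma~\cite{FS} treat more general additive functionals, again using moduli of smoothness for the bias of the MLE.

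The contribution of this paper is a single short argument for entropy and all power sums, with a fixed sample size and explicit constants. Its starting point is to write $f(x)=xg(x)$ for the summand $-x\ln x$ or $x^\alpha$. In all nonsmooth cases, one of $f,g$ is convex and the other is concave. Jensen's inequality for $f$ then bounds the bias on one side, and Jensen's inequality for $g$ bounds it on the other. The random variable to which $g$ is applied also governs the variance.

The individual tools are classical. Lemma~\ref{lem:W} is the size bias identity for the binomial law~\cite{AGK}; Mesner~\cite{Mesner} recently used the same conditioning on one sample point to analyze entropy estimators. Lemma~\ref{lem:var} is an application of the Efron--Stein inequality~\cite{ES,Steele}, and its entropy case is close to the calculations in~\cite{Paninski,JVHW17,WY}. Lemma~\ref{lem:two} is Le Cam's two-point method, in a second moment form like that of Brown and Low~\cite{BL}. Our test distributions are of the kind used in~\cite{JVHW17,JVHW15,WY}. We do not treat the separate results of~\cite{JVHW17} on Dirichlet priors.

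Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:ideas} presents three lemmas, from which Sections~\ref{sec:upper} and~\ref{sec:lower} derive the upper and lower bounds. Appendix~\ref{app:lemmas} proves the lemmas. Appendix~\ref{app:compare} checks our bounds against those printed in~\cite{JVHW17}.

\section{Preliminaries}\label{sec:prelim}

Let $S\ge2$ and $n\ge1$, and let $\cM_S$ be the set of distributions on $\{1,\dots,S\}$. Zero probabilities are allowed; by continuity, excluding them would not change any supremum below. The samples $Z_1,\dots,Z_n$ are i.i.d.\ with law $P$, and $P_n=(\hat p_1,\dots,\hat p_S)$ lists their frequencies. Both functionals have the form
\begin{equation}\label{eq:fg}
F(P)=\sum_{i=1}^S f(p_i),\qquad f(x)=xg(x),\quad f(0)=0,
\end{equation}
with $g(x)=x^{\alpha-1}$ for $F_\alpha$ and $g(x)=-\ln x$ for $H$. We exclude the constant functional $F_1$. The worst case risk of an estimator $T$ is $\sup_{P\in\cM_S}\E_P(T-F(P))^2$. We denote it by $R_\alpha$ for $F_\alpha(P_n)$, by $R_H$ for $H(P_n)$, and by $R_{\rm MM}$ for the Miller--Madow entropy estimator $H(P_n)+\frac{S-1}{2n}$~\cite{Miller}.

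The central object is the empirical frequency of the first symbol,
\begin{equation}
W=\hat p_{Z_1}\in[1/n,1].
\end{equation}

\begin{lemma}\label{lem:W}
Let $p_i>0$. Given $Z_1=i$, the variable $nW-1$ has law $\mathsf B(n-1,p_i)$. For every $h\colon(0,1]\to\mathbb R$, reading $0\cdot h(0)$ as $0$,
\begin{equation}\label{eq:size}
\E[\hat p_i\,h(\hat p_i)]=p_i\,\E[h(W)\mid Z_1=i].
\end{equation}
In particular,
\begin{equation}\label{eq:moments}
\E[W\mid Z_1=i]=p_i+\frac{1-p_i}{n},\qquad \E\frac1W\le S\wedge n.
\end{equation}
\end{lemma}

\begin{proof}
The variable $nW-1$ counts the later samples equal to $Z_1$, which gives its conditional law and mean. Next, $\hat p_ih(\hat p_i)=\frac1n\sum_j\mathbf 1\{Z_j=i\}h(\hat p_i)$, and by symmetry each term has the same mean as the first. This is~\eqref{eq:size}. Taking $h(x)=1/x$ and summing over $i$ shows that $\E[1/W]$ is the expected number of distinct symbols in the sample.
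\end{proof}

\emph{Notation:} $\wedge$ and $\vee$ stand for minimum and maximum. The constants in $\asymp$ may depend on $\alpha$ only, and $a\gg b$ means $a/b\to\infty$ as $n\to\infty$.

\section{Main results}\label{sec:main}

\subsection{Estimating $F_\alpha(P)$}

\begin{theorem}[Upper bounds]\label{thm:upper}
For all $S$ and $n$,
\begin{equation}
R_\alpha\le
\begin{cases}
\left(\dfrac{\alpha(\alpha-1)}{2n}\right)^2+\dfrac{\alpha^2}{4n}, & \alpha\ge2,\\[3mm]
\left(\dfrac1{n^{\alpha-1}}\wedge\dfrac{(\alpha-1)S^{2-\alpha}}{n}\right)^2+\dfrac{\alpha^2}{4n}, & 1<\alpha<2,\\[3mm]
\left(S^{1-\alpha}\wedge\dfrac S{n^\alpha}\right)^2+\dfrac{(S\wedge n)^{2-2\alpha}}{n}, & 1/2\le\alpha<1,\\[3mm]
\left(S^{1-\alpha}\wedge\dfrac S{n^\alpha}\right)^2+\dfrac{S\wedge n}{n^{2\alpha}}, & 0<\alpha<1/2.
\end{cases}
\end{equation}
In each line the two summands bound the squared bias and the variance, respectively.
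\end{theorem}

For $\alpha>1$, the bounds that do not involve $S$ hold for countably infinite alphabets with the same proof.

\begin{theorem}[Lower bounds]\label{thm:lower}
For every $\alpha>0$, $\alpha\neq1$, and every $S\ge2$,
\begin{align}
R_\alpha&\ge\frac{(1-2^{\alpha-1})^2}{4}\cdot\frac{((S-1)\wedge n)^2}{n^{2\alpha}} &&(n\ge2),\label{eq:lowA}\\
R_\alpha&\ge\frac{\alpha^2}{49n}\left(\frac23\right)^{2\alpha-2}\left((2S-2)^{1-\alpha}-1\right)^2 &&(n\ge1).\label{eq:lowB}
\end{align}
\end{theorem}

The rates follow by comparing the two theorems. For $\alpha>1$, take $S>n$ in~\eqref{eq:lowA}. For $\alpha<1$, use $S-1\ge S/2$ and $(2S-2)^{1-\alpha}-1\ge(1-2^{\alpha-1})S^{1-\alpha}$.

\begin{corollary}
For $\alpha>1$,
\begin{equation}
\sup_S R_\alpha\asymp\begin{cases}n^{-2(\alpha-1)},&1<\alpha<3/2,\\ n^{-1},&\alpha\ge3/2.\end{cases}
\end{equation}
\end{corollary}

\begin{corollary}
For $0<\alpha<1$ and $n\ge S$,
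\begin{equation}
R_\alpha\asymp\begin{cases}S^2/n^{2\alpha}+S^{2-2\alpha}/n,&1/2<\alpha<1,\\ S^2/n^{2\alpha},&0<\alpha\le1/2.\end{cases}
\end{equation}
\end{corollary}

Since~\eqref{eq:lowA} also applies when $S>n$, for $0<\alpha<1$ we have $R_\alpha\to0$ if and only if $n\gg S^{1/\alpha}$.

\subsection{Estimating $H(P)$}

\begin{theorem}\label{thm:H}
For all $S$ and $n$,
\begin{equation}\label{eq:Hup}
\frac{\ln^2S}{49n}\le R_H\le\ln^2\left(1+\frac{S-1}n\right)+\frac{(\ln n)^2\wedge(1+\ln S)^2}{n}.
\end{equation}
Furthermore,
\begin{align}
R_H&\ge\frac4{25}\cdot\frac{((S-1)\wedge n)^2}{n^2}&&(n\ge7),\label{eq:Hlow}\\
R_{\rm MM}&\ge\left(\frac{S-1}{2n}\right)^2\vee\frac{\ln^2S}{49n}&&(n\ge1).\label{eq:MM}
\end{align}
\end{theorem}

\begin{corollary}
For $n\ge S$ we have $R_H\asymp S^2/n^2+(\ln^2S)/n$. Moreover, $R_H\to0$ if and only if $n\gg S$.
\end{corollary}

The bias bound in~\eqref{eq:Hup} is due to Paninski~\cite{Paninski}, and the variance bound $(\ln n)^2/n$ goes back to Antos and Kontoyiannis~\cite{AK}. Both are proved again below.

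\begin{remark}
Theorems~\ref{thm:upper}--\ref{thm:H} imply every inequality in~\cite[Theorems 1--3]{JVHW17} for $S\ge2$, with the constants printed there, except part~3 of Theorem~2. That inequality is false for $\alpha$ close to~$1$. We obtain it as printed when $(2S-2)^{1-\alpha}\ge2$, and in corrected form for all parameters. Appendix~\ref{app:compare} gives the details and a counterexample.
\end{remark}

\section{Fundamental ideas of the analysis}\label{sec:ideas}

Throughout, $f$ and $g$ are as in~\eqref{eq:fg}.

\subsection{Variance}

The first sample raises one frequency from $W-1/n$ to $W$. Its effect on the estimator is therefore $d(W)/n$, where
\begin{equation}
d(w)=n\left[f(w)-f(w-1/n)\right],\qquad 1/n\le w\le1.
\end{equation}

\begin{lemma}\label{lem:var}
$\Var\,F(P_n)\le\frac1n\Var\,d(W)$.
\end{lemma}

\subsection{Bias}

The bias of $F(P_n)$ is $\sum_ib(p_i)$, where $b(p)=\E f(\hat p)-f(p)$ and $n\hat p\sim\mathsf B(n,p)$. We have $b(0)=0$. Since $f$ is convex or concave, all the terms have the same sign, so
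\begin{equation}\label{eq:nocancel}
|\mathsf{Bias}|=\sum_{i:\,p_i>0}|b(p_i)|.
\end{equation}
Identity~\eqref{eq:size} turns each term into an average increment of $g$, which is easy to bound from either side.

\begin{lemma}\label{lem:bias}
For the entropy and for $0<\alpha<2$,
\begin{equation}\label{eq:bup}
|b(p)|\le p\left|g\left(p+\frac{1-p}n\right)-g(p)\right|,\qquad 0<p\le1.
\end{equation}
For the entropy and for every $\alpha$, if $n\ge2$ and $\pi_n=1-(1-1/n)^{n-1}$, then
\begin{equation}\label{eq:blow}
|b(1/n)|\ge\frac{\pi_n}{n}\,|g(2/n)-g(1/n)|.
\end{equation}
\end{lemma}

\subsection{Lower bounds}

Inequality~\eqref{eq:blow} supplies the lower bounds that come from bias. Those of order $1/n$ hold for every estimator, because moving mass of order $n^{-1/2}$ barely changes the law of the sample.

\begin{lemma}\label{lem:two}
Every estimator of $F(P)$ has worst case risk at least $D^2/(49n)$, where
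\begin{equation}
D=\left|f'\left(\frac1{3(S-1)}\right)-f'\left(\frac23\right)\right|.
\end{equation}
\end{lemma}

\section{Proofs of the upper bounds}\label{sec:upper}

The risk is the squared bias plus the variance. We bound the two in turn.

\subsection{Bounding the bias}

\subsubsection{$\alpha\ge2$}
Here $0\le f''\le\alpha(\alpha-1)$ on $[0,1]$ and $\Var\,\hat p\le p/n$. As in~\cite{JVHW17}, Taylor's theorem gives $|b(p)|\le\alpha(\alpha-1)p/(2n)$. Summing gives $|\mathsf{Bias}|\le\alpha(\alpha-1)/(2n)$.

\subsubsection{$1<\alpha<2$}
The function $x^{\alpha-1}$ is increasing, subadditive, and concave, so~\eqref{eq:bup} gives
\begin{equation}
|b(p)|\le p\left[(p+1/n)^{\alpha-1}-p^{\alpha-1}\right]\le\frac p{n^{\alpha-1}}\wedge\frac{(\alpha-1)p^{\alpha-1}}{n}.
\end{equation}
Now sum, using $\sum_ip_i=1$ and $\sum_ip_i^{\alpha-1}\le S^{2-\alpha}$.

\subsubsection{$0<\alpha<1$}
With $y=p+1/n$, inequality~\eqref{eq:bup} gives
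\begin{equation}
|b(p)|\le p^\alpha-py^{\alpha-1}\le y^\alpha-py^{\alpha-1}=y^{\alpha-1}/n\le n^{-\alpha}.
\end{equation}
The first step also shows $|b(p)|\le p^\alpha$. Since $\sum_ip_i^\alpha\le S^{1-\alpha}$, we get $|\mathsf{Bias}|\le S^{1-\alpha}\wedge Sn^{-\alpha}$.

\subsubsection{Entropy}
By~\eqref{eq:bup} and concavity of the logarithm,
\begin{equation}
|\mathsf{Bias}|\le\sum_{i:\,p_i>0}p_i\ln\left(1+\frac{1-p_i}{np_i}\right)\le\ln\left(1+\frac{S-1}{n}\right).
\end{equation}

\subsection{Bounding the variance}

By Lemma~\ref{lem:var} it suffices to bound $\Var\,d(W)$. Recall that a variable confined to an interval of length $\ell$ has variance at most $\ell^2/4$. When $g$ is decreasing, $f(w-1/n)\ge(w-1/n)g(w)$, that is,
\begin{equation}\label{eq:dg}
d(w)\le g(w).
\end{equation}

\subsubsection{$\alpha>1$}
Since $0\le f'\le\alpha$, we have $0\le d\le\alpha$. Hence $\Var\,d(W)\le\alpha^2/4$.

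\subsubsection{$0<\alpha<1$}
By~\eqref{eq:dg}, $0\le d(W)\le W^{\alpha-1}$, so $\Var\,d(W)\le\E(1/W)^{2-2\alpha}$. For $\alpha\ge1/2$ apply Jensen's inequality, and for $\alpha<1/2$ use $(1/W)^{1-2\alpha}\le n^{1-2\alpha}$. With~\eqref{eq:moments} this yields
\begin{equation}
\Var\,d(W)\le\begin{cases}(S\wedge n)^{2-2\alpha},&1/2\le\alpha<1,\\ n^{1-2\alpha}(S\wedge n),&0<\alpha<1/2.\end{cases}
\end{equation}
This completes the proof of Theorem~\ref{thm:upper}.

\subsubsection{Entropy}
From $f'\ge-1$ and~\eqref{eq:dg} we get $0\le1+d(W)\le1+\ln(1/W)$. The function $(1+\ln x)^2$ is increasing and concave on $[1,\infty)$, so~\eqref{eq:moments} gives
\begin{equation}
\Var\,d(W)\le\E\left(1+\ln\frac1W\right)^2\le(1+\ln S)^2.
\end{equation}
Also $d(W)\in[-1,\ln n]$, so $\Var\,d(W)\le(1+\ln n)^2/4\le(\ln n)^2$ for $n\ge3$. For $n\le2$, the inclusion $H(P_n)\in[0,\ln n]$ gives $\Var\,H(P_n)\le(\ln n)^2/n$ directly. This proves the upper bound in~\eqref{eq:Hup}.

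\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{Lower bounds from the bias}

Let $n\ge2$ and $m=(S-1)\wedge n$. Give mass $1/n$ to each of $m$ symbols, and put any remaining mass on one more symbol. By~\eqref{eq:nocancel} and~\eqref{eq:blow},
\begin{equation}
|\mathsf{Bias}|\ge\frac{m\pi_n}{n}\,|g(2/n)-g(1/n)|=
\begin{cases}\pi_n\,|2^{\alpha-1}-1|\,m/n^\alpha&\text{for }F_\alpha,\\ \pi_n(\ln2)\,m/n&\text{for }H.\end{cases}
\end{equation}
The sequence $\pi_n=1-(1+\frac1{n-1})^{-(n-1)}$ increases, with $\pi_2=1/2$ and $\pi_7>3/5$. Since $\frac35\ln2>\frac25$, squaring proves~\eqref{eq:lowA} and~\eqref{eq:Hlow}.

At $P=(1,0,\dots,0)$, the Miller--Madow estimator always equals $(S-1)/(2n)$, while $H(P)=0$. This gives the first bound in~\eqref{eq:MM}.

\subsection{Lower bounds of order $1/n$}

In Lemma~\ref{lem:two},
\begin{equation}
D=\begin{cases}\alpha(2/3)^{\alpha-1}\left|(2S-2)^{1-\alpha}-1\right|&\text{for }F_\alpha,\\ \ln(2S-2)\ge\ln S&\text{for }H.\end{cases}
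\end{equation}
This proves~\eqref{eq:lowB} and the remaining bounds in~\eqref{eq:Hup} and~\eqref{eq:MM}. Theorems~\ref{thm:lower} and~\ref{thm:H} follow.

\begin{remark}
Although not needed above, Theorem~\ref{thm:upper} is also sharp for each individual $S$ when $1<\alpha<2$. Here we borrow the device of~\cite{BS,JVHW17}. Since $f^{(4)}>0$, the function $f$ lies above its cubic Taylor polynomial at $p$. The second and third central moments of $\hat p$ are $p(1-p)/n$ and $p(1-p)(1-2p)/n^2$. Thus, for $np\ge1$,
\[
b(p)\ge\frac{\alpha(\alpha-1)p^{\alpha-1}(1-p)}{2n}\left[1-\frac{(2-\alpha)(1-2p)}{3np}\right]\ge\frac{\alpha(\alpha-1)p^{\alpha-1}(1-p)}{3n}.
\]
The uniform distribution on $S\wedge n$ symbols, together with~\eqref{eq:lowB}, now gives $R_\alpha\asymp(S\wedge n)^{4-2\alpha}/n^2+1/n$.
\end{remark}

\appendices

\section{Proofs of the main lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:var}}

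Put $T=F(P_n)$, and let $Z_{-j}$ be the sample with $Z_j$ omitted. We first recall why the Efron--Stein inequality holds. The martingale increments of $T$ along $Z_1,\dots,Z_n$ are orthogonal. By independence, the $j$th is the conditional mean of $T-\E[T\mid Z_{-j}]$ given $Z_1,\dots,Z_j$. Jensen's inequality and symmetry therefore give
\begin{equation}
\Var\,T\le\sum_{j=1}^n\E\,\Var(T\mid Z_{-j})=n\,\E\,\Var(T\mid Z_{-1}).
\end{equation}
If $X_i'$ is the count of symbol $i$ in $Z_{-1}$, then $T=\sum_if(X_i'/n)+d(W)/n$. The sum depends on $Z_{-1}$ only. Hence $\Var\,T\le\frac1n\E\,\Var(d(W)\mid Z_{-1})\le\frac1n\Var\,d(W)$. \qed

\subsection{Proof of Lemma~\ref{lem:bias}}

Let symbol $i$ have probability $p$. For the entropy and for $\alpha<1$, the function $g$ is convex and $f$ is concave. By Lemma~\ref{lem:W} and two uses of Jensen's inequality,
\begin{equation}
p\,g\left(p+\frac{1-p}n\right)\le p\,\E[g(W)\mid Z_1=i]=\E f(\hat p_i)\le f(p)=p\,g(p).
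\end{equation}
For $1<\alpha<2$, the function $g$ is concave and $f$ is convex, so both inequalities reverse. In either case~\eqref{eq:bup} follows.

For $p=1/n$, identity~\eqref{eq:size} gives $b(1/n)=\frac1n\E[g(W)-g(1/n)\mid Z_1=i]$. With conditional probability $\pi_n$ the symbol is seen again and $W\ge2/n$. Otherwise $W=1/n$. Since $g$ is monotone,~\eqref{eq:blow} follows. \qed

\subsection{Proof of Lemma~\ref{lem:two}}

Let $P^t=(\frac t{S-1},\dots,\frac t{S-1},1-t)$. Since $f'$ is monotone, for $0<t\le1/3$,
\begin{equation}
\left|\frac{\mathrm d}{\mathrm dt}F(P^t)\right|=\left|f'\left(\frac t{S-1}\right)-f'(1-t)\right|\ge D.
\end{equation}
Take $\delta=1/(3\sqrt n)$, $P=P^{1/3}$, and $Q=P^{1/3-\delta}$. The mean value theorem gives $|F(Q)-F(P)|\ge\delta D$. The likelihood ratio $L$ of the sample under $Q$ against $P$ satisfies
\begin{equation}
\E_PL^2=\left(1+\frac{\delta^2}{1/3}+\frac{\delta^2}{2/3}\right)^n=\left(1+\frac1{2n}\right)^n\le\sqrt e<\left(\frac43\right)^2.
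\end{equation}
If an estimator $T$ has worst case risk $R<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}
\delta D\le\bigl|\E_Q[F(Q)-T]+\E_P[L\,(T-F(P))]\bigr|\le\left(1+\frac43\right)\sqrt R.
\end{equation}
Thus $\sqrt R\ge D/(7\sqrt n)$. \qed

\section{Comparison with the original bounds}\label{app:compare}

This appendix only compares constants. It is not used in the proofs above.

\subsection{Theorem 1 of \cite{JVHW17}}

The case $\alpha\ge2$ and the variance bound for $\alpha>1$ coincide with ours. For $\alpha<1$, the printed variance bounds are $10S^{2-2\alpha}/n$ when $\alpha\ge1/2$ and $10S/n^{2\alpha}$ when $\alpha<1/2$, each plus a positive term. Ours are smaller. The printed bias bounds are
\[
\frac{3S^{1-\alpha/2}}{2n^{\alpha/2}}\wedge\frac{5S}{2n^\alpha}\quad(\alpha<1),\qquad
\frac4{n^{\alpha-1}}\wedge\frac{3S^{1-\alpha/2}}{n^{\alpha/2}}\wedge\frac{5C_{\alpha,n}S}{2n}\quad(1<\alpha<2).
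\]
In both ranges, the geometric mean of our two bias bounds is at most $S^{1-\alpha/2}/n^{\alpha/2}$. So only the entry with $C_{\alpha,n}$ needs comment.

By definition, $C_{\alpha,n}/n$ is the supremum of
\[
(x-h)^\alpha-2x^\alpha+(x+h)^\alpha=2x^\alpha\sum_{j\ge1}\binom{\alpha}{2j}(h/x)^{2j}
\]
over $x\pm h\in[0,1]$ with $0<h\le\sqrt{x(1-x)/n}$. The coefficients are positive for $1<\alpha<2$, so this expression lies between $\alpha(\alpha-1)x^{\alpha-2}h^2$ and $(2^\alpha-2)x^{\alpha-2}h^2$. The upper estimate gives $C_{\alpha,n}\le2$, which is the boundedness asserted in~\cite{JVHW17}. Taking $x=1/2$ and $h=1/(2\sqrt n)$ gives $C_{\alpha,n}\ge\alpha(\alpha-1)2^{-\alpha}\ge(\alpha-1)/2$. Hence $(\alpha-1)S^{2-\alpha}/n\le2C_{\alpha,n}S/n$.

\subsection{Theorem 2 of \cite{JVHW17}}

Part 1 asserts $R_\alpha\ge C_\alpha/n$ for $\alpha\ge3/2$. It follows from~\eqref{eq:lowB}, since $1-(2S-2)^{1-\alpha}\ge1-2^{1-\alpha}$. Part 2 asserts $\liminf n^{2(\alpha-1)}R_\alpha>0$ when $S=cn$ and $1<\alpha<3/2$. By~\eqref{eq:lowA}, this limit is at least $(2^{\alpha-1}-1)^2(c\wedge1)^2/4$.

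Now let $\alpha<1$ and $n\ge S$, and put
\[
B=\frac{(1-\alpha)(S-1)}{n^\alpha},\qquad u=(2S-2)^{1-\alpha}.
\]
Convexity gives $1-2^{\alpha-1}\ge(1-\alpha)/2$, so~\eqref{eq:lowA} yields $R_\alpha\ge B^2/16$. This implies part 4, which reads $R_\alpha\ge\alpha^2B^2(1-1/n)^2/36$. Averaging with~\eqref{eq:lowB}, with weights $2/9$ and $7/9$, gives
\begin{equation}\label{eq:corrected}
R_\alpha\ge\frac{B^2}{72}+\frac{\alpha^2(u-1)^2}{63n}.
\end{equation}
Part 3, as printed for $1/2\le\alpha<1$, reads
\begin{equation}\label{eq:printed}
R_\alpha\ge\frac{\alpha^2B^2}{72}\left(1-\frac1n\right)^2+\frac{\alpha^2A^2}{64en}-\frac12e^{-n/4}S^{2-2\alpha},\qquad A=u-2^{-\alpha}-\frac{1-\alpha}{4n}(u+2^{-\alpha}).
\end{equation}
If $u\ge2$, then $0\le A\le u-\frac12\le\frac32(u-1)$. Since $\frac94\cdot63<64e$, inequality~\eqref{eq:corrected} implies~\eqref{eq:printed} in this range.

Without some restriction,~\eqref{eq:printed} is false. Take $S=2$ and $n=100$, and let $\alpha\uparrow1$. Both $F_\alpha(P)$ and $F_\alpha(P_n)$ lie in $[1,2^{1-\alpha}]$, so $R_\alpha\to0$. But $A\to1/2$, so the right side of~\eqref{eq:printed} tends to $1/(25600e)-e^{-25}/2>0$. Inequality~\eqref{eq:corrected} shows that~\eqref{eq:printed} holds for all parameters once $A$ is replaced by $u-1$. For fixed $\alpha$, this quantity still has order $S^{1-\alpha}$.

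\subsection{Theorem 3 of \cite{JVHW17}}

The printed upper bound is that of~\eqref{eq:Hup}, with $2(\ln S+3)^2$ in place of the smaller $(1+\ln S)^2$. For $n\ge15S$ and some universal $c>0$, the printed lower bounds are
\[
R_H\ge\frac12\left(\frac{S-1}{2n}+\varepsilon\right)^2+c\,\frac{\ln^2S}n,\qquad
R_{\rm MM}\ge\frac{\varepsilon^2}2+c\,\frac{\ln^2S}n,\qquad
\varepsilon=\frac{S^2}{20n^2}-\frac1{12n^2}.
\]
In this range $0\le\varepsilon\le(S-1)/(150n)$, so the second bound follows from~\eqref{eq:MM}. Averaging~\eqref{eq:Hlow} and the lower bound in~\eqref{eq:Hup}, with weights $5/6$ and $1/6$, gives
\[
R_H\ge\frac2{15}\left(\frac{S-1}n\right)^2+\frac{\ln^2S}{294n}.
\]
Since $\frac2{15}>\frac12\left(\frac12+\frac1{150}\right)^2$, the first bound follows too. Both hold with $c=1/294$.

\end{document}
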